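\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathbb L}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\widehat{\mathcal M}}
\newcommand{\hE}{\widehat E_2}
\newcommand{\hh}{\widehat h}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
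\newcommand{\str}{\operatorname{str}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Kac-Wakimoto characters of arbitrary level]{Higher depth mock modular forms and Kac-Wakimoto characters of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F22, 11F37, 17B67, 11F50}

\begin{abstract}
Bringmann and Folsom showed that the specialized characters of $s\ell(m|n)^\wedge$ at level one are almost mock modular forms. We treat every irreducible integrable highest weight module of every level $k\geq1$, for all $m>n\geq 1$. Its specialized character has mock depth at most $\min(r,k-n+r)\leq\min(k,n)$, where $r$ is the atypicality. We classify the modules whose mock depth is exactly $\min(k,n)$. The vacuum module is always one of them, and its character is the holomorphic part of a single form of weight $0$.
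\end{abstract}
\maketitle

\section{Introduction and Statement of Results}\label{intro}

By a theorem of Kac and Peterson, the normalized specialized characters of integrable modules over an affine Lie algebra are modular functions \cite[Ch.~13]{K}. Kac and Wakimoto \cite{KW} found that the situation is different for the affine Lie superalgebra $s\ell(m|n)^\wedge$, and Kac asked which automorphic properties remain. At level one the answer is known. Bringmann and Ono \cite{BO} related the case $n=1$ to harmonic weak Maass forms. Building on work of Zwegers \cite{Z} and of Dabholkar, Murthy and Zagier \cite{DMZ}, Bringmann and Folsom \cite[Theorem 1.1]{BF} proved that for even $m>n$ the characters are ``almost mock modular forms'' of weight $0$, up to powers of $q$ and wall crossing terms. Olivetto \cite{O} extended their method to general meromorphic Jacobi forms of positive index with poles at torsion points. The cases $m=n$ and $m<n$ are treated in \cite{BFM} and \cite{BCR}.

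Less is known at higher level. Gorelik and Kac \cite{GK} proved a character formula for the tame maximally atypical integrable modules, and Kac and Wakimoto \cite{KW3} showed that certain modifications of the supercharacters of these modules span a representation of $\mathrm{SL}_2(\Z)$. The numerators in that formula are Appell functions with $n$ denominators. Such functions are mock Jacobi forms of depth at most $n$; see Chattopadhyaya and Manschot \cite{CM}. To our knowledge, the literature neither covers all integrable modules nor determines the depth that remains after specialization. Here we cover all of them and find the optimal bound for the depth.

Throughout, $m>n\geq1$ and $k\geq1$ are integers, $q:=e^{2\pi i\tau}$, and
\[
N:=m-n,\qquad K:=k+N,\qquad d:=\min(k,n),\qquad c_k:=\frac{k(N^2-1)}{K}.
\]
As in \cite[\S2]{KW}, an \emph{integrable module} is an irreducible highest weight $s\ell(m|n)^\wedge$-module $L$ that is integrable over $s\ell(m)^\wedge$ and locally finite over $s\ell(m|n)$. If $L$ has level $k$, then the Sugawara operator $L_0$ has finite-dimensional eigenspaces, and we set
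\[
\ch_L(\tau):=\tr_Lq^{L_0-c_k/24}.
\]
Write the finite part of the $\rho$-shifted highest weight as $\sum_i a^0_i\epsilon_i-\sum_j b^0_j\delta_j$ with $\sum a_i^0=\sum b_j^0$. The \emph{atypicality} of $L$ is the largest number of disjoint pairs $(i,j)$ with $a^0_i-b^0_j\in K\Z$.

The automorphic objects that we need are defined in \S\ref{auto}. Roughly, the forms of \emph{mock depth} $0$ are the quasimodular forms. A form of mock depth at most $D$ is a polynomial in $E_2$ whose coefficients have modular completions, and the shadows of these are built from unary theta functions and forms of mock depth at most $D-1$.

\begin{theorem}\label{main}
Let $L$ be an integrable module of level $k$ and atypicality $r$. Then there is a finite decomposition
\[
\ch_L=f_0+\sum_{j\geq1}q^{s_j}f_j\qquad(s_j\in\C),
\]
in which all $f_j$ are almost mock modular forms of mock depth at most
\[
d-n+r=\min(r,\,k-n+r).
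\]
The form $f_0$ has weight $0$. The others have negative weight and mock depth less than $d$.
\end{theorem}

\begin{remark}
The ``depth $n/2$'' of \cite{BF} counts raising operators, and the characters studied there have mock depth at most one. We recover that count in \S\ref{examples}. The terms with $j\geq1$ are residues, as are the wall crossing terms at level one.
\end{remark}

Lemma \ref{rigid} shows that completions, and decompositions of this shape, are unique. It therefore makes sense to ask for the exact mock depth of $\ch_L$. We will see that the restriction of the supercharacter of $L$ to the Cartan subalgebra of $s\ell(N)$ is a multiple of a single irreducible level $k$ character of $s\ell(N)^\wedge$. If this multiple is nonzero, let $\lambda_L$ be the finite part of the corresponding highest weight.

\begin{theorem}\label{exact}
\textnormal{(1)} If $\str_Lq^{L_0}=0$, then $\ch_L$ has mock depth less than $\min(k,n)$. If $\str_Lq^{L_0}\neq0$, then its mock depth is exactly $\min(k,n)$, unless $m$ and $n$ are both odd and $\lambda_L$ is self-dual and outside the root lattice. In that exceptional case the mock depth is smaller.

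\textnormal{(2)} Suppose that $m$ and $n$ are not both odd. Let $V$ be a finite-dimensional irreducible $s\ell(m|n)$-module of atypicality $r$. For all sufficiently large $k$, the level $k$ module $L$ with lowest energy space $V$ is integrable and $\ch_L$ has mock depth exactly $r$.
\end{theorem}

For the vacuum module neither exceptions nor correction terms occur.

\begin{theorem}\label{vacuum}
For all $m>n\geq1$ and $k\geq1$, the character $\ch_{L(k\Lambda_0)}$ is an almost mock modular form of weight $0$ and mock depth exactly $\min(k,n)$.
\end{theorem}

Thus the bound $\min(k,n)$ is optimal for every triple $(m,n,k)$, and mock depth one does not suffice once $k,n\geq2$. Mock depth is always measured with unary theta functions as shadows. We do not determine it for every individual module of smaller depth.

Our proofs use no previously known character formula for $L$. We write all supercharacters as contour integrals of the denominator of $s\ell(m+k|n)^\wedge$, extending an observation made for $k=1$ in \cite[\S5]{KW}. This is done by an induction along the Duflo-Serganova restriction, modeled on the finite-dimensional work of Hoyt and Reif \cite{HR}; see \cite{G,GS} for this restriction, and for cores, in the affine setting. The integrals are completed by Gaussian smoothing, in the spirit of \cite{ABMP,DMZ,Z}, and modularity comes from a principal value integral of the kind studied in \cite{LZ}.

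Section \ref{auto} introduces the automorphic forms. In \S\ref{chars} we prove Theorem \ref{main} and compute the vacuum character, and \S\ref{examples} works out the cases $k=1$ and $n=1$. Theorems \ref{exact} and \ref{vacuum} are proved in \S\ref{depth}.

\section{Automorphic Forms}\label{auto}

We write $e(x):=e^{2\pi ix}$. For a vector $u$, let $\Sigma u$ be the sum of its entries and $u^2:=u\cdot u$. Put $\one:=(1,\dots,1)$ and $\rho_s:=(\frac{s-1}2,\frac{s-3}2,\dots,\frac{1-s}2)$, and let $e_\alpha$ denote the unit vectors.

\subsection{Modular forms and theta functions}
Modular transformation laws always refer to a principal congruence subgroup $\Gamma$ of sufficiently divisible level. The factor of automorphy in weight $\kappa\in\frac12\Z$ is $J(\gamma,\tau)^{2\kappa}$, where $J$ is that of $\sum_jq^{j^2}$. We use Dedekind's function $\eta$, the Eisenstein series $E_2$, and the odd Jacobi form of weight $0$ and index $\frac12$
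\[
\theta(z):=q^{\frac1{12}}\left(e(\tfrac z2)-e(-\tfrac z2)\right)\prod_{j\geq1}\left(1-e(z)q^j\right)\left(1-e(-z)q^j\right).
\]
It satisfies $\theta(z+1)=-\theta(z)$, $\theta(z+\tau)=-q^{-1/2}e(-z)\theta(z)$ and $\theta'(0)=2\pi i\eta^2$.

A \emph{unary theta function} is a series $\sum_{j\in\Z}\phi(j)q^{cj^2}$ or $\sum_{j\in\Z}j\phi(j)q^{cj^2}$, with $\phi$ periodic and $c>0$ rational. The first is a modular form of weight $\frac12$, and the second is a cusp form of weight $\frac32$.

\subsection{Almost mock modular forms of higher depth}
As in \cite{BN}, we treat the second modular variable as independent, and so replace $\overline\tau$ by a variable $w$ in the lower half-plane $\HH^-$. Put
\[
v:=\frac{\tau-w}{2i},\qquad \hE:=E_2(\tau)-\frac3{\pi v},\qquad \LL:=-2iv^2\frac{\partial}{\partial w}.
\]
For fixed $\tau$ we have $\LL=v^2\partial_v$. If $g$ is a unary theta function of weight $\kappa$, let $g^*:=v^\kappa g(-w)$. The next definition is an almost holomorphic version of the notion of higher depth due to Zagier and Zwegers.

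\begin{definition}\label{def}
Let $\cB^D:=0$ for $D<0$, and let $\cM^D:=\sum_{l\geq0}\hE^{\,l}\cB^D$. For $D\geq0$, let $\cB^D$ be the span of the holomorphic functions $F$ on $\HH\times\HH^-$ with the following properties.
\begin{enumerate}
\item For some weight $\kappa$ and all $\gamma\in\Gamma$, we have $F(\gamma\tau,\gamma w)=J(\gamma,\tau)^{2\kappa}F(\tau,w)$.
\item $\LL F$ is a finite sum $\sum_jg_j^*F_j$, with unary theta functions $g_j$ and $F_j\in\cM^{D-1}$.
\item $F(\tau,\overline\tau)$ grows at most linear exponentially at the cusps.
\end{enumerate}
If $F\in\cM^D$ has weight $\kappa$, we call $F^+(\tau):=\lim_{w\to-i\infty}F(\tau,w)$ an almost mock modular form of weight $\kappa$ and mock depth at most $D$. The mock depth of a function is the least $D$ for which it is a finite sum of terms $q^sF^+$ with $s\in\C$ and $F\in\cM^D$.
\end{definition}

Thus $\cB^0$ is spanned by the weakly holomorphic modular forms. Let $\cB$ and $\cM$ be the unions over all $D$.

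\begin{lemma}\label{rigid}
\textnormal{(1)} For $F\in\cM$, the limit $F^+$ exists in vertical strips, and $F(\tau,\cdot)$ extends continuously to $\R$.

\textnormal{(2)} Let $F_j\in\cM$ have weight $\kappa_j$, and let the pairs $(s_j,\kappa_j)$ be distinct. If $\sum_jq^{s_j}F_j^+=0$, then all $F_j$ vanish.

\textnormal{(3)} Let $F_j\in\cM$, and let the $g_j$ be linearly independent unary theta functions. If $F_0+\sum_{j\geq1}g_j^*F_j=0$, then all $F_j$ vanish.

\textnormal{(4)} If $F_l\in\cB$ and $\sum_l\hE^{\,l}F_l=0$, then all $F_l$ vanish.
\end{lemma}

\begin{proof}
(1) It is enough to treat $F\in\cB^D$, by induction on $D$. We have $\partial_wF=\frac i2\sum v^{-2}g_j^*F_j$. Here $v^{-2}g_j^*$ is $O(|\im w|^{-3/4})$ near $\R$, and $O(|w|^{-3/2})$ as $w\to-i\infty$. Both bounds are integrable on vertical lines, and are locally uniform in $\tau$ and $\operatorname{Re}w$.

(2) Letting $w\to\gamma^{-1}\infty\in\R$ vertically in the transformation law gives $F^+(\gamma\tau)=J(\gamma,\tau)^{2\kappa}F(\tau,\gamma^{-1}\infty)$. Hence
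\[
\sum_je(s_j\gamma\tau)J(\gamma,\tau)^{2\kappa_j}F_j(\tau,\gamma^{-1}\infty)=0.
\]
Let $U\in\Gamma$ be a nontrivial translation, and let $\gamma_1,\gamma_2\in\Gamma$ be such that $x':=\gamma_1\infty$ and $x:=\gamma_2^{-1}\infty$ are finite. Take $\gamma=\gamma_1U^l\gamma_2$ with $l\to\infty$. Then $\gamma\tau\to x'$, $\gamma^{-1}\infty\to x$ and $|J|\to\infty$. We obtain $\sum e(s_jx')F_j(\tau,x)=0$, summed over the $j$ of largest weight. The points $x$ and $x'$ vary independently in a dense subset of $\R$. So for these $j$ the function $F_j(\tau,\cdot)$ vanishes on $\R$, and it is zero by the reflection principle. Now repeat with the next weight.

(3) Regard $g_0=1$ as a form of weight $0$, and put $w=\gamma_1U^lw_0$. Then $g_j(-w)=J_l^{2\kappa_j}g_j(-w_0)$, where $\kappa_j$ is the weight of $g_j$ and $|J_l|\to\infty$. In the limit, $\sum g_j(-w_0)F_j(\tau,x')=0$ for all $w_0$, summed over the $g_j$ of largest weight. We conclude as in (2).

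(4) Since $\LL\hE=3/\pi$, applying $\LL$ and (3) gives $\sum_ll\hE^{\,l-1}F_l=0$. Now use induction on the degree.
\end{proof}

For $F\in\cB^D$, write $\LL F=\sum_{j,l}g_j^*\hE^{\,l}F_{j,l}$ with $F_{j,l}\in\cB^{D-1}$. By (3) and (4), each tensor $\sum_jg_j\otimes F_{j,l}$ depends only on $F$. Let $g[c]$ be the coefficient of $q^c$ in $g$. We obtain linear maps $\cB\to\cB$ that send $\cB^D$ to $\cB^{D-1}$, namely
\begin{equation}\label{partial}
\partial_{2l,c}F:=\sum_{g_j\text{ of weight }3/2}g_j[c]F_{j,l},\qquad
\partial_{2l+1,c}F:=\sum_{g_j\text{ of weight }1/2}g_j[c]F_{j,l}.
\end{equation}

\subsection{Meromorphic Jacobi forms}\label{jacobi}
In this subsection $k\geq0$ is arbitrary. Let $A$ be a positive definite symmetric integral $k\times k$ matrix, and put $A[z]:=z^TAz$ and $Q(\mu):=\frac12A^{-1}[\mu]$. Fix a coset $\mathcal P$ of $\Z^k$ in $\frac12\Z^k$ and a character $\psi:\Z^k\to\{\pm1\}$. Let $\mathcal J_\kappa(A)$ be the space of meromorphic functions $\Phi$ on $\C^k\times\HH$ that obey the modular law of Jacobi forms of weight $\kappa$ and index $A/2$ and the elliptic law
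\[
\Phi(z+j\tau+l)=\psi(j)e(\mu\cdot l)q^{-A[j]/2}e(-j^TAz)\Phi(z)\qquad(j,l\in\Z^k,\ \mu\in\mathcal P),
\]
and for which $\Phi\prod_\alpha\theta(z_\alpha)^p$ is a weakly holomorphic Jacobi form for some $p$. We say that $\Phi$ has \emph{polar rank at most $D$} if its Laurent expansion at $0$ in any $D+1$ of the variables has no term in which all $D+1$ exponents are negative. For $D<0$ this means $\Phi=0$.

For $\mu\in\mathcal P$, the function $f_\mu[\Phi](z):=q^{-Q(\mu)}\Phi(z)e(-\mu\cdot z)$ is $\Z^k$-periodic, and
\begin{equation}\label{shift}
f_\mu[\Phi](z+j\tau)=\psi(j)f_{\mu+Aj}[\Phi](z).
\end{equation}
For $j\in\Z$, let $C_j$ be the \emph{line} $(j+\frac12)\tau+[0,1]$. The Fourier coefficients of $\Phi$ are
\[
h_\mu^{(j)}[\Phi]:=\int_{C_{j_1}\times\dots\times C_{j_k}}f_\mu[\Phi]\,dz\qquad(j\in\Z^k).
\]
The symbol $\oint$ denotes integration over a small positively oriented circle around $0$.

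Fix an index $\alpha$, and let a prime denote deletion of the $\alpha$th coordinate. We identify $z'$ with a point of the hyperplane $z_\alpha=0$. The vector $u:=A^{-1}e_\alpha/(A^{-1})_{\alpha\alpha}$ is $A$-orthogonal to this hyperplane. With $B:=A[u]$ and $\lambda(\mu):=(A^{-1}\mu)_\alpha$, we have $\det A=B\det A'$ and
\begin{equation}\label{orth}
\mu\cdot u=B\lambda(\mu),\qquad A^{-1}\mu=\lambda(\mu)u+A'^{-1}\mu',\qquad Q(\mu)=\tfrac12B\lambda(\mu)^2+Q'(\mu').
\end{equation}
For $l\geq0$, define
\begin{equation}\label{reduce}
\Phi_{\alpha,l}(z'):=\oint\eps^le^{\pi^2BE_2\eps^2/6}\,\Phi(z'+\eps u)\,d\eps.
\end{equation}

\begin{lemma}\label{red}
Let $\Phi\in\mathcal J_\kappa(A)$ have polar rank at most $D$. Then $\Phi_{\alpha,l}$ lies in $\mathcal J_{\kappa-l-1}(A')$, has polar rank at most $D-1$, and vanishes for large $l$. If $C'$ is a product of lines and small circles around $0$, then, with $\lambda=\lambda(\mu)$,
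\begin{equation}\label{loop}
\oint\int_{C'}f_\mu[\Phi]\,dz'dz_\alpha=q^{-B\lambda^2/2}\sum_{l\geq0}H_l\int_{C'}f_{\mu'}[\Phi_{\alpha,l}]\,dz',
\end{equation}
where $\sum_lH_l\eps^l:=\exp(-2\pi iB\lambda\eps-\pi^2BE_2\eps^2/6)$.
\end{lemma}

\begin{proof}
We have $A[z'+\eps u]=A'[z']+B\eps^2$, and the transformation law of $E_2$ shows that the exponential in \eqref{reduce} cancels the index in $\eps$. This gives both transformation laws. Write $\Phi=\sum_j\phi_j(z')z_\alpha^j$. Then $\Phi(z'+\eps u)=\sum_j\eps^j\phi_j(z'+\eps u')$, so $\Phi_{\alpha,l}$ is a $\C[E_2]$-linear combination of derivatives of the $\phi_j$ with $j<-l$. These have polar rank at most $D-1$, and differentiation does not increase the polar rank. The conditions on poles and growth are inherited in the same way. For \eqref{loop}, move the cycle $C'$ by $\eps u'$, where $\eps=z_\alpha$, and use \eqref{orth}.
\end{proof}

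\section{Automorphic properties of the characters}\label{chars}

\subsection{Preliminaries}
We keep $N$ and $k$ fixed and let $n\geq0$ vary. Identify the Cartan subalgebra of $s\ell(m|n)$ with the space of $(x,y)\in\C^m\times\C^n$ modulo $\C\one$. The normalized affine superdenominator is
\[
R_{m,n}(x,y):=\eta^{m+n-1}\frac{\prod_{i<i'}\theta(x_i-x_{i'})\prod_{j<j'}\theta(y_j-y_{j'})}{\prod_{i,j}\theta(x_i-y_j)}.
\]
Its residue at $x_i=y_j$ is $\pm(2\pi i)^{-1}R_{m-1,n-1}$ in the remaining variables.

To a pair $(a|b)\in\C^m\times\C^n$ with $\Sigma a=\Sigma b$ we attach the monomial
\[
[a|b]:=q^{(a^2-b^2)/2K}e(a\cdot x-b\cdot y).
\]
Its \emph{core} is the formal sum of the classes of the $a_i$ in $\C/K\Z$, minus that of the classes of the $b_j$. The monomial is killed by the heat operator
\[
\mathcal H:=4\pi iK\partial_\tau-\sum_i\partial_{x_i}^2+\sum_j\partial_{y_j}^2.
\]
For $0<l<K$, it is also an eigenfunction of the operator
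\[
\mathcal S_lZ:=\sum_iZ\left(x+\tfrac lKe_i,y\right)-\sum_jZ\left(x,y-\tfrac lKe_j\right),
\]
with eigenvalue $\omega_l(a|b):=\sum_ie(la_i/K)-\sum_je(lb_j/K)$. These eigenvalues depend only on the core. For pairs with all entries in one given coset of $\Z$ they also determine the core, by Fourier inversion on $\Z/K\Z$, since every core has degree $N$.

Fix an integrable module $L$, with shifted highest weight $(a^0|b^0)$. Call $L$ \emph{integral} if $a_1^0-b_1^0\in\Z$. Let $\Omega$ be the convex domain of all $(x,y,\tau)$ with $\tau\in\HH$ and $|\im(y_j-y_{j'})|<\im\tau$ for all $j,j'$. Let $\cC_{m,n}$ be the space of holomorphic functions $\chi$ on $\Omega$ with the following properties.
\begin{enumerate}
\item[(i)] $\chi$ is symmetric in $x$ and in $y$, and invariant under translation of $(x,y)$ by $\C\one$. On compact sets of $(x,y)$ it is $O(e^{C\im\tau})$ as $\tau\to i\infty$, for some $C$.
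\item[(ii)] $\chi(x+j\tau,y)=q^{-kj^2/2}e(-kj\cdot x)\chi(x,y)$ for all $j\in\Z^m$ with $\Sigma j=0$.
\item[(iii)] $Z:=R_{m,n}\chi$ is multiplied by $e(a_1^0)$ under $x_i\mapsto x_i+1$ and by $e(-b_1^0)$ under $y_j\mapsto y_j+1$. Moreover $\mathcal HZ=0$, and $\mathcal S_lZ=\omega_l(a^0|b^0)Z$ for $0<l<K$.
\end{enumerate}
The constants in (iii) stay the same when $n$ varies.

\begin{lemma}\label{member}
The supercharacter $\chi_L:=\str_Le^{2\pi i(x,y)}q^{L_0-c_k/24}$ lies in $\cC_{m,n}$. The function $R_{m+k,n}$ is killed by $\mathcal H$ and by all $\mathcal S_l$, formed in $m+k+n$ variables with the same $K$.
\end{lemma}

\begin{proof}
The module $L$ is a quotient of the module induced from its finite-dimensional lowest energy space. So $\chi_L$ converges absolutely on the part of $\Omega$ where all $|\im(x_i-x_{i'})|<\im\tau$. By integrability, the series is invariant under the affine Weyl group of $s\ell(m)^\wedge$. Its domain of absolute convergence is thus stable under the shifts in (ii), and being convex it contains $\Omega$. Properties (i) and (ii) follow.

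For (iii) we use the Kac-Kazhdan theorem (see \cite{KK}, and \cite{G,GK} for superalgebras). At a noncritical level, it expresses an irreducible supercharacter as a locally finite integral combination of Verma supercharacters. Their shifted highest weights arise from the given one by repeatedly reflecting in an even real root, or subtracting an odd isotropic root orthogonal to the current weight. In our coordinates, the first step permutes the classes of the $a_i$, or of the $b_j$, modulo $K$. The second changes two entries with $a_i\equiv b_j\pmod K$ by the same amount. Hence $R_{m,n}\chi_L$ is a series of monomials $[a|b]$ with the core of $(a^0|b^0)$ and with $(a,b)\in(a^0,b^0)+\Z^{m+n}$. It converges for
\[
\im x_1<\dots<\im x_m<\im y_1<\dots<\im y_n<\im(x_1+\tau),
\]
and (iii) follows by analytic continuation.

The same argument applies to the trivial module of $s\ell(m+k|n)^\wedge$, whose dual Coxeter number is $K$. Its core consists of the entries of $\rho_K$. These form a complete system of residues, so all $\omega_l$ vanish.
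\end{proof}

Call $(a|b)$ \emph{regular} if the differences $a_i-a_{i'}$ ($i\neq i'$) lie in $\Z\setminus K\Z$ and the differences $b_j-b_{j'}$ ($j\neq j'$) lie in $\Z\setminus\{0\}$. This forces $m\leq K$, that is, $n\leq k$. For a regular pair put
\[
T_{a,b}:=\frac1{R_{m,n}}\sum_{\pi\in S_m,\ \pi'\in S_n}\ \sum_{j\in\Z^m,\ \Sigma j=0}\sgn(\pi)\sgn(\pi')\,[\pi a+Kj\,|\,\pi'b].
\]
The vectors $\pi a+Kj$ form the \emph{orbit} of $a$, which is determined by $\Sigma a$ and the set of classes $a_i\bmod K$. For $n=0$, the Weyl-Kac formula says that $T_a$ is, up to sign, an irreducible level $k$ character of $s\ell(m)^\wedge$. In particular $T_a(0)\neq0$.

\begin{lemma}\label{restrict}
Let $\chi\in\cC_{m,n}$.

\textnormal{(1)} If $n\geq1$, then $\res\chi:=\chi|_{x_m=y_n=s}$ is independent of $s$ and lies in $\cC_{m-1,n-1}$. It vanishes if $L$ is not integral.

\textnormal{(2)} If $n=0$ or $\res\chi=0$, then $\chi$ is a finite linear combination of functions $T_{a,b}$ that satisfy \textnormal{(iii)}.
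\end{lemma}

\begin{proof}
(1) Put $x_m=s+\eps$ and $y_n=s-\eps$. Then $\partial_{x_m}^2-\partial_{y_n}^2=\partial_s\partial_\eps$ and $Z=Z_{-1}/\eps+O(1)$, where $Z_{-1}$ is a nonzero constant times $R_{m-1,n-1}\res\chi$. The coefficient of $\eps^{-2}$ in $\mathcal HZ=0$ gives $\partial_sZ_{-1}=0$. The coefficient of $\eps^{-1}$ gives the heat equation for $Z_{-1}$. The two terms of $\mathcal S_lZ$ that shift $x_m$ or $y_n$ are regular along $\eps=0$, so $Z_{-1}$ has the same eigenvalues as $Z$. The remaining properties are clearly inherited. Finally, $s\mapsto s+1$ multiplies $Z_{-1}$ by $e(a_1^0-b_1^0)$.

(2) By (i)--(iii), $\chi$ vanishes whenever $x_i-y_j\in\Z+\Z\tau$. So $Z$ is holomorphic on $\Omega$ and has a Fourier expansion there. By the heat equation and translation invariance, this is a series of monomials $[a|b]$ with constant coefficients, and each monomial that occurs has the multipliers and eigenvalues in (iii). By antisymmetry and (ii), the monomials group into functions $R_{m,n}T_{a,b}$ with $(a|b)$ regular. In each orbit choose $a$ with all $|a_i-a_{i'}|<K$. Then
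\[
a^2-b^2=O(1)-\left(b^2-\tfrac1m(\Sigma b)^2\right).
\]
The growth condition bounds the real part of the left side from below. The quadratic form in parentheses is positive definite because $m>n$. Hence only finitely many $b$, and so finitely many orbits, occur.
\end{proof}

\subsection{Integral representations}
For $z\in\C^k$, define
\[
\Phi(z;x,y):=\frac{R_{m+k,n}((z,x),y)}{R_{m,n}(x,y)}
=\eta^k\prod_{\alpha<\alpha'}\theta(z_\alpha-z_{\alpha'})\prod_{\alpha=1}^k\frac{\prod_i\theta(z_\alpha-x_i)}{\prod_j\theta(z_\alpha-y_j)}.
\]
The corresponding matrix and coset are
\begin{equation}\label{Adef}
A=KI-\one\one^T,\qquad A^{-1}=\tfrac1K\left(I+\tfrac1N\one\one^T\right),\qquad\mathcal P=\left(\tfrac{K-1}2+\Z\right)^k.
\end{equation}
Let $C^+$ be a horizontal segment of length one whose height lies strictly between $\max\im y_j$ and $\min\im(y_j+\tau)$, and let $C^-:=C^+-\tau$. For $\mu\in\mathcal P$ and $0\leq t\leq k$, put $\sigma:=\Sigma\mu/N$ and
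\[
E_\mu^{(t)}(x,y):=q^{-Q(\mu)}e\big(\sigma(\Sigma x-\Sigma y)\big)\int_{(C^--C^+)^t\times(C^+)^{k-t}}\Phi(z;x,y)e(-\mu\cdot z)\,dz.
\]
This is holomorphic on $\Omega$. Setting $x_m=y_n$ turns it into the function of the same name for $(m-1,n-1)$.

We say that $\mu$ \emph{matches} a regular pair $(a|b)\in\C^{N+t}\times\C^t$ if $b=(\mu_1,\dots,\mu_t)+\sigma\one$, and if the entries of $a-\sigma\one$ together with $\mu_{t+1},\dots,\mu_k$ represent all classes of $(\frac{K-1}2+\Z)/K\Z$. The condition $\Sigma a=\Sigma b$ then says that these $K$ numbers have sum zero.

Every regular pair with all entries in one coset of $\Z$ has a match. Indeed, choose $\sigma\in a_1-\frac{K-1}2+\Z$, and let $\mu_{t+1},\dots,\mu_k$ represent the missing classes. The sum of the $K$ numbers is divisible by $K$. We make it zero by changing $\mu_k$ by a multiple of $K$ if $t<k$, and by changing $\sigma$ by an integer if $t=k$. With $\mu_\alpha:=b_\alpha-\sigma$ for $\alpha\leq t$, we then have $\Sigma\mu=N\sigma$.

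\begin{proposition}\label{span}
Let $L$ be integral.

\textnormal{(1)} If $\mu$ matches $(a|b)\in\C^{N+t}\times\C^t$, then $E^{(t)}_\mu=\pm T_{a,b}$ when $n=t$. If $(a|b)$ has the core of $L$, then $E_\mu^{(t)}\in\cC_{N+n,n}$ for all $n\geq t$.

\textnormal{(2)} $\chi_L$ is a finite linear combination of such functions $E_\mu^{(t)}$ with $n-r\leq t\leq d$. The terms with $t=n-r$ correspond to the terms in the expansion of $\res^r\chi_L$ in the functions $T_{a,b}$.
\end{proposition}

\begin{proof}
(1) Let $n=t$, and let $y$ be generic. The cycle $C^--C^+$ encloses the poles $y_1,\dots,y_n$. By the residue formula for $R$ and antisymmetry in $z$, the first $n$ integrations turn $R_{m+k,n}\prod_{\alpha\leq n}e(-\mu_\alpha z_\alpha)$ into
\[
\pm\det\big(e(-\mu_\alpha y_j)\big)_{\alpha,j\leq n}\,R_{K,0}(z_{n+1},\dots,z_k,x).
\]
By Macdonald's identity \cite[Ch.~12]{K}, $R_{K,0}$ is the alternating sum of the monomials in the orbit of $\rho_K$. This orbit consists of the vectors in $(\frac{K-1}2+\Z)^K$ with sum zero and entries distinct modulo $K$. The remaining integrations select those that begin with $\mu_{n+1},\dots,\mu_k$, and their last $m$ entries run through the orbit of $a-\sigma\one$. Multiplying by the prefactor gives $\pm R_{m,n}T_{a,b}$.

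Now let $n$ be arbitrary. Properties (i) and (ii) follow from those of $\theta$, after shifting the contours. Integrate the equations for $R_{m+k,n}$ in Lemma \ref{member} against $e(-\mu\cdot z)$. The result is an eigenfunction of $(2\pi i)^{-2}\mathcal H$ with eigenvalue $\mu^2$, and of $\mathcal S_l$ with eigenvalue $-\sum_\alpha e(l\mu_\alpha/K)$. Since $2KQ(\mu)=\mu^2+N\sigma^2$, it follows that $R_{m,n}E^{(t)}_\mu$ is killed by $\mathcal H$ and has the eigenvalues $-\sum_\alpha e(l(\mu_\alpha+\sigma)/K)$. Its multipliers are $e(\pm(\frac{K-1}2+\sigma))$. None of these constants depends on $n$, so they are those of $T_{a,b}$.

(2) We show by induction on $n$ that every $\chi\in\cC_{m,n}$ is a combination of the functions in (1) with $t\leq\min(k,n)$. Express $\res\chi$ in this way, and subtract the same combination from $\chi$ (for $n=0$, subtract nothing). By Lemma \ref{restrict}, the difference is a combination of functions $T_{a,b}$ with the core of $L$, and these are of the form $\pm E_\mu^{(n)}$.

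The negative part of the core of $L$ has degree $n-r$, while a pair in $\C^{N+t}\times\C^t$ has a core whose negative part has degree at most $t$. Hence $t\geq n-r$. The last assertion holds by construction.
\end{proof}

\subsection{Completions}
We return to the general setting of \S\ref{jacobi}. For a function $F(z,\xi)$ that is $1$-periodic in $z\in\C$ with poles in $\Z+\Z\tau$, and entire in $\xi$, put
\begin{align*}
\cI F&:=\sum_{j\in\Z}\left(\int_{C_j}\int_j^{j+1}F(z,\xi)\,d\xi\,dz+\oint\int_j^{j+\frac\eps{2iv}}F(j\tau+\eps,\xi)\,d\xi\,d\eps\right),\\
\cR F&:=\sum_{j\in\Z}\oint F\left(j\tau+\eps,j+\frac\eps{2iv}\right)d\eps.
\end{align*}
Let $G_A(\xi):=\det(2vA)^{1/2}e^{-2\pi vA[\xi]}$. With $\cI_\alpha$ acting on $(z_\alpha,\xi_\alpha)$, define
\[
\hh_\mu[\Phi](\tau,w):=\cI_1\cdots\cI_k\Big(f_\mu[\Phi](z)\,G_A(\xi+A^{-1}\mu)\Big).
\]
By \eqref{shift}, the term of index $j\in\Z^k$ is $O(e^{\pi\im(w)A[j]+C|j|})$, locally uniformly on $\HH\times\HH^-$, and the same is true after differentiation. So $\hh_\mu[\Phi]$ is holomorphic, and the termwise operations below are justified. If $\Phi$ has no poles, then $\hh_\mu[\Phi]$ is its usual theta coefficient.

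\begin{proposition}\label{complete}
Let $\Phi\in\mathcal J_\kappa(A)$ have polar rank at most $D$.

\textnormal{(1)} $\hh_\mu[\Phi]$ lies in $\cB^D$ and has weight $\kappa-\frac k2$. We have $\hh_{\mu+Aj}=\psi(j)\hh_\mu$. Moreover, $\hh_\mu[\Phi]$ is unchanged if the coordinates of all the data are permuted, or if both $z$ and $\mu$ are negated.

\textnormal{(2)} With $B$ and $\lambda$ attached to $\alpha$ as in \eqref{orth}, and with $\nu:=\mu+jAe_\alpha$ and $\lambda=\lambda(\nu)$,
\begin{multline}\label{anomaly}
\LL\hh_\mu[\Phi]=\sum_{\alpha=1}^k\sqrt{\frac B2}\sum_{j\in\Z}\psi(je_\alpha)e\left(-\frac{B\lambda^2w}2\right)\\
\times\sum_{l\geq0}\frac1{l!}\left(-\frac{\pi^2B\hE}6\right)^l\left(v^{\frac32}\lambda\,\hh_{\nu'}[\Phi_{\alpha,2l}]+\frac i2v^{\frac12}\,\hh_{\nu'}[\Phi_{\alpha,2l+1}]\right).
\end{multline}

\textnormal{(3)} $\hh_\mu[\Phi]^+$ is a convex combination of those $h_\mu^{(j)}[\Phi]$ for which $-A^{-1}\mu\in j+[0,1]^k$.
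\end{proposition}

\begin{proof}
We begin with (2). The Residue Theorem, integration by parts in $\eps$, and differentiation of the upper limit give, respectively,
\begin{equation}\label{rules}
\cI(\partial_\xi F)=\cR F,\qquad\cI\left(\partial_zF+\frac{\partial_\xi F}{2iv}\right)=0,\qquad\partial_v\cI F=\cI(\partial_vF)-\frac{\cR(\eps F)}{2iv^2}.
\end{equation}
Also $\partial_vG_A=\frac1{2v}\sum_\alpha\partial_{\xi_\alpha}(\xi_\alpha G_A)$. Hence $\partial_v\hh_\mu$ is a sum over $\alpha$ of terms in which $\cI_\alpha$ is replaced by $\cR$. By \eqref{shift} and \eqref{orth}, the pole $z_\alpha=j\tau$ contributes
\[
\frac{\psi(je_\alpha)}{2v}\oint\left(\lambda-\frac\eps{2iv}\right)G_B\left(\lambda+\frac\eps{2iv}\right)\cI'\left(f_\nu[\Phi](z'+\eps e_\alpha)\,G_{A'}\left(\xi'+A'^{-1}\nu'-\frac{\eps u'}{2iv}\right)\right)d\eps,
\]
where $\cI'$ is the product of the other functionals. Only finitely many terms of the expansion in $\eps$ matter. So the second rule in \eqref{rules} allows us to shift $(z',\xi')$ by $(\eps u',\eps u'/2iv)$ inside $\cI'$. Since
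\[
G_B\left(\lambda+\frac\eps{2iv}\right)q^{-B\lambda^2/2}e(-B\lambda\eps)=\sqrt{2vB}\,e\left(-\frac{B\lambda^2w}2\right)e^{\pi B\eps^2/2v}
\]
and $\frac\pi{2v}=\frac{\pi^2}6(E_2-\hE)$, we obtain \eqref{anomaly}.

For (1), let $w=\overline\tau$. Remove the disc $|z-j\tau|<\varrho$ from the cylinder $|\im z/v-j|\leq\frac12$ in $\C/\Z$, and apply Stokes' Theorem to the form $\big(\int_j^{\im z/v}F(z,\xi)d\xi\big)dz$. On the boundary of the disc we have $\im z/v=j+(\eps-\varrho^2/\eps)/2iv$. Letting $\varrho\to0$ and summing over $j$ shows that $\cI F$ is $v^{-1}$ times the principal value of the area integral of $F(z,\im z/v)$ over $\C/\Z$. We do this in each variable and fold up using \eqref{shift}. The result is
\[
\hh_\mu[\Phi]=\det(2vA)^{\frac12}\ \mathrm{p.v.}\!\int_{(\C/(\Z+\Z\tau))^k}\Phi(z)\overline{\Theta_\mu(z)}\,e^{-2\pi A[\im z]/v}\,d\mathrm{vol},
\]
where the total volume is $1$ and $\Theta_\mu(z):=\sum_{j\in\Z^k}\psi(j)q^{Q(\mu+Aj)}e((\mu+Aj)\cdot z)$. The stated symmetries can be read off from this formula.

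The function $\Theta_\mu$ is a Jacobi form of weight $\frac k2$ and index $A/2$. A modular substitution rescales $z$, and so takes the removed discs to discs. Hence $\hh_\mu[\Phi]$ has weight $\kappa-\frac k2$ on $w=\overline\tau$, and then everywhere by the identity theorem. A general substitution from $\mathrm{SL}_2(\Z)$ replaces $\Phi$ and $\Theta_\mu$ by their transforms. After the poles are cleared, the integrand and its derivatives are $O(e^{Cv})$ on a fundamental parallelogram. The principal value is a distribution of finite order, so the growth condition follows.

Finally, $\hh_{\nu'}$ is periodic in $j$. The sum over $j$ in \eqref{anomaly} therefore splits into finitely many unary theta functions. By Lemma \ref{red} and induction on $k$, their coefficients lie in $\cM^{D-1}$. Thus $\hh_\mu[\Phi]\in\cB^D$.

For (3), fix $\tau$ and let $v\to+\infty$. The terms with $s\geq1$ circle integrals contain $s$ paths of length $O(v^{-1})$, while the Gaussian, integrated over the other variables, is $O(v^{s/2})$. Terms whose range of integration stays away from $-A^{-1}\mu$ are exponentially small in total. So only the terms with $s=0$ survive. Their sum is $\sum_jh_\mu^{(j)}\int_{j+[0,1]^k}G_A(\xi+A^{-1}\mu)d\xi$, and $G_A$ is a probability density that concentrates at $0$ by scaling.
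\end{proof}

\begin{corollary}\label{wall}
Let $\Phi$ be as in Proposition \ref{complete}. An integral of $f_\mu[\Phi]$ over $t$ small circles around $0$ and $k-t$ lines is a finite sum of terms $q^sF^+$, where $F\in\cM^{D-t}$ has weight at most $\kappa-\frac{k+t}2$. Each difference $h_\mu^{(j)}[\Phi]-\hh_\mu[\Phi]^+$ is a sum of this kind with $t=1$.
\end{corollary}

\begin{proof}
We use induction on $k$. For $t\geq1$, apply \eqref{loop}, noting that $H_l$ is a polynomial in $E_2$ of degree at most $l/2$. By the Residue Theorem and \eqref{shift}, $h_\mu^{(j-e_\alpha)}-h_\mu^{(j)}$ is, up to sign, an integral with $t=1$. Proposition \ref{complete} now gives the second assertion, and with it the case $t=0$.
\end{proof}

\subsection{The specialized characters}
At the point $(x,y)=(-\frac12\one,0)$, the exponential of a root is $1$ or $-1$ according to its parity. Hence $\ch_L$ is a nonzero constant multiple of $\chi_L(-\frac12\one,0)$. From now on, let
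\begin{equation}\label{Phi}
\Phi(z):=\Phi\left(z;-\tfrac12\one,0\right)=\eta^k\prod_{\alpha<\alpha'}\theta(z_\alpha-z_{\alpha'})\prod_{\alpha=1}^k\frac{\theta(z_\alpha+\frac12)^m}{\theta(z_\alpha)^n}.
\end{equation}
This lies in $\mathcal J_{k/2}(A)$, with $A$ and $\mathcal P$ as in \eqref{Adef} and $\psi(j)=(-1)^{(k+n-1)\Sigma j}$.

\begin{proof}[Proof of Theorem \ref{main}]
The function $\Phi$ is antisymmetric, so the exponents in any term of its Laurent expansion are distinct. They are all at least $-n$. Therefore $\Phi$ has polar rank at most $d$. At $y=0$, the cycle $C^--C^+$ is a circle around $0$. If $L$ is integral, the theorem now follows from Propositions \ref{span} and \ref{complete} and Corollary \ref{wall}.

Otherwise $r=0$, and by Lemma \ref{restrict} $\chi_L$ is a combination of functions $T_{a,b}$. In particular $k\geq n$. The numerator of $T_{a,b}$ is the product of a Weyl-Kac numerator in $x$, an exponential, and $\det(e(-b_jy_{j'}))$. Letting $y\to0$, we find that $T_{a,b}(-\frac12\one,0)$ is a constant times $q^s\eta^{-n^2}\theta(\frac12)^{mn}$ times a specialized character of $s\ell(m)^\wedge$ of level $k-n$. By the Kac-Peterson theorem, this is $q^s$ times a weakly holomorphic modular form of weight $-n^2/2$.
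\end{proof}

\begin{proposition}\label{vac}
Let $L=L(k\Lambda_0)$ and $\mu=\rho_k-\frac N2\one$. Then $\chi_L=\pm E_\mu^{(0)}$, and $\ch_L$ is a constant multiple of $\hh_\mu[\Phi]^+$.
\end{proposition}

\begin{proof}
The core of $L$ is that of $\rho_N$, and $\mu$ matches $\rho_N$ with $t=0$. So $E_\mu^{(0)}\in\cC_{m,n}$. We evaluate the integral on $z\in\frac\tau2\one+[0,1]^k$, using
\[
\theta\left(s+\tfrac\tau2\right)=-q^{-\frac16}e\left(-\tfrac s2\right)\prod_{j\geq1}\left(1-e(s)q^{j-\frac12}\right)\left(1-e(-s)q^{j-\frac12}\right).
\]
Since $Q(\mu)=\frac{k(k^2-1)}{24K}+\frac{kN}8$, the leading exponent is $\frac{k^2}{24}-\frac{kN}6+\frac{kN}4-Q(\mu)=-\frac{c_k}{24}$, and the leading coefficient is $\pm1$. Thus $\chi:=\chi_L\mp E_\mu^{(0)}$ is $O(q^{1/2-c_k/24})$.

Suppose that $\chi\neq0$, and consider the last nonzero function among $\chi,\res\chi,\dots,\res^n\chi$. By Lemma \ref{restrict}, it is a combination of functions $T_{a,b}$ with the core of $\rho_N$. For such a pair, the vector $(\rho_N,b)$ has the same sum as $a$ and the same entries modulo $K$, so it lies in the orbit of $a$. Hence the numerator contains the monomial $[(\rho_N,b)|b]$, whose exponent of $q$ is $\rho_N^2/2K=(N^2-1-c_k)/24$. But the denominator $R$ has order $(N^2-1)/24$, so this contradicts the bound on $\chi$.

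Finally, $-A^{-1}\mu=\frac12\one-\rho_k/K$ lies in $(0,1)^k$. So $h_\mu^{(0)}=\hh_\mu^+$ by Proposition \ref{complete}(3).
\end{proof}

\section{Examples}\label{examples}

Written out, Proposition \ref{vac} says that $\tr_{L(k\Lambda_0)}q^{L_0}$ is the constant term on $|\zeta_1|=\dots=|\zeta_k|=1$ of
\[
\prod_{\alpha<\alpha'}\left(1-\frac{\zeta_{\alpha'}}{\zeta_\alpha}\right)\prod_{j\geq1}\left(\prod_{\alpha,\alpha'}\left(1-\frac{\zeta_{\alpha'}}{\zeta_\alpha}q^j\right)\prod_{\alpha,\pm}\frac{(1+\zeta_\alpha^{\pm1}q^{j-1/2})^m}{(1-\zeta_\alpha^{\pm1}q^{j-1/2})^n}\right).
\]
For $k=1$ this is the product studied in \cite{BF}. We describe the two families with $d=1$.

\medskip\noindent{\bf Example 1: $k=1$.}
By parity, $\Phi_{1,l}=0$ unless $l\in\{n-1,n-3,\dots\}$. So \eqref{anomaly} reads
\[
\LL\hh_\mu=g^*\sum_{0\leq l<n/2}\phi_l\hE^{\,l},
\]
where the $\phi_l$ are weakly holomorphic modular forms and $g$ is a single theta function. Its weight $\kappa_g$ is $\frac12$ for even $n$ and $\frac32$ for odd $n$. By \cite[Theorem 3.7]{BrF}, there is a harmonic weak Maass form $G$ with $\LL G=g^*$.

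Let $\mathcal D:=\frac1{2\pi i}\partial_\tau-\frac\kappa{12}E_2$ in weight $\kappa$. This is $-\frac1{4\pi}$ times the Maass raising operator, minus $\frac\kappa{12}\hE$. We have $\mathcal D\hE=-(\hE^{\,2}+E_4)/12$, and $\LL F=g^*F_1$ implies
\[
\LL\mathcal DF=g^*\left(\mathcal DF_1+\frac{\kappa_g-2}{12}\hE F_1\right).
\]
Hence $\LL\mathcal D^lG$ is $g^*$ times a polynomial of degree $l$ in $\hE$ with nonzero constant leading coefficient. It follows that $\hh_\mu$ is a combination of $1$ and the $\mathcal D^lG$ with $l<n/2$, with weakly holomorphic modular coefficients. In the language of \cite{BF}, it is an almost harmonic Maass form of depth $\lceil n/2\rceil$.

\medskip\noindent{\bf Example 2: $n=1$.}
Here only $\Phi_{\alpha,0}$ is nonzero. It equals $\pm\eta^{-1}\theta(\frac12)^m$ times the function \eqref{Phi} with $(m,n,k)$ replaced by $(m,0,k-1)$. So at every level the vacuum character is a mixed mock modular form, and its completion $F$ satisfies
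\[
\LL F=\frac{\eta(2\tau)^{2m}}{\eta(\tau)^{2m+1}}\sum_jg_j^*\chi_j.
\]
Here the $g_j$ have weight $\frac32$, and the $\chi_j$ are specialized characters of $s\ell(m)^\wedge$ of level $k-1$.

\section{The exact depth of the characters}\label{depth}

We apply \eqref{reduce} to the function \eqref{Phi} successively in $z_1,z_2,\dots,z_s$, and denote the result by $\Phi_l$, for $l\in\Z_{\geq0}^s$. The remaining matrix is $A_s:=KI-\one\one^T$, of size $k-s$. The data at step $\alpha$ are
\[
u_\alpha=e_\alpha+\frac1{N+\alpha}\sum_{\alpha'>\alpha}e_{\alpha'},\qquad B_\alpha=A[u_\alpha],\qquad\lambda_\alpha(\nu)=\frac{\nu\cdot u_\alpha}{B_\alpha}.
\]
Each $\Phi_l$ is antisymmetric, and
\begin{equation}\label{parity}
\Phi_l(-z)=(-1)^{\binom k2+nk+\Sigma l+s}\,\Phi_l(z).
\end{equation}

Fix $0\leq t<d$ and put $M:=N+t$. Let $\mu$ match a regular pair $(a|b)\in\C^M\times\C^t$ with $a_i\not\equiv b_j\pmod K$ for all $i,j$. Write $\mu_{>t}:=(\mu_{t+1},\dots,\mu_k)$, and define
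\[
F_\mu:=\sum_{l\in\Z_{\geq0}^t}\ \prod_{\alpha\leq t}\frac{(-2\pi i\,\mu\cdot u_\alpha)^{l_\alpha}}{l_\alpha!}\ \hh_{\mu_{>t}}[\Phi_l]\in\cB^{d-t}.
\]
Apply \eqref{loop} $t$ times and then Corollary \ref{wall}. Modulo functions of mock depth less than $d-t$, this gives
\begin{equation}\label{top}
E_\mu^{(t)}\left(-\tfrac12\one,0\right)\equiv C\,q^{-\|b\|^2/2K}\big(F_\mu+\hE F'\big)^+,\qquad\|b\|^2:=b^2-\frac{(\Sigma b)^2}M,
\end{equation}
with a constant $C\neq0$ and some $F'\in\cM^{d-t}$.

Call $(a|b)$ \emph{exceptional} if $m$ and $n$ are odd, $t$ is even, $a\in\Z^M$, and the sets $\{a_i\bmod K\}$ and $\{b_j\}$ are stable under negation. The main point of this section is the following result, which we prove after deducing the theorems.

\begin{proposition}\label{key}
If $(a|b)$ is not exceptional, then $F_\mu\notin\cB^{d-t-1}$. If it is exceptional and $t=0$, then $F_\mu=0$.
\end{proposition}

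\begin{proof}[Proof of Theorems \ref{exact} and \ref{vacuum}]
If $L$ is not integral, then $r=0$, the supertrace vanishes by Lemma \ref{restrict}, and the mock depth is $0$. So let $L$ be integral.

Put $t=n-r$ and assume that $t<d$. The pairs that occur in $\res^r\chi_L$ satisfy $a_i\not\equiv b_j\pmod K$, since the negative part of their core has degree $t$. Suppose that one of them is not exceptional, and that no other term has the same value of $\|b\|$. Then $\ch_L$ has mock depth exactly $d-t$. Indeed, if the depth were smaller, then Proposition \ref{span}, Corollary \ref{wall}, \eqref{top} and Lemma \ref{rigid}(2),(4) would give $F_\mu\in\cB^{d-t-1}$, contrary to Proposition \ref{key}.

For $t=0$ we have $\Sigma a=0$, so the core determines the orbit of $a$. Thus $\res^n\chi_L$ is a multiple of a single $T_a$. This multiple is nonzero exactly when $\chi_L(0,0)=\str_Lq^{L_0-c_k/24}$ is nonzero. If it is zero, then no term with $t=0$ occurs in Proposition \ref{span}, and the depth is less than $d$. If it is nonzero, then $r=n$ and we may take $a=\lambda_L+\rho_N$. This is exceptional exactly when $m,n$ are odd and $\lambda_L$ is self-dual and outside the root lattice. In that case $F_\mu=0$ and the depth is less than $d$, and otherwise the preceding paragraph applies. This proves Theorem \ref{exact}(1).

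The vacuum module has supertrace $1+O(q)$ and $\lambda_L=0$. So Theorem \ref{vacuum} follows from this and Proposition \ref{vac}.

Now let $V$ be as in Theorem \ref{exact}(2). For large $k$, the module $L$ is integrable \cite[Lemma 2.1]{KW} and has atypicality $r$, and $d=n$. The case $r=0$ follows from Theorem \ref{main}, so let $r\geq1$. Serganova \cite{S} proved that the $r$-fold restriction of the supercharacter of $V$ is a nonzero multiple of the supercharacter of a single typical irreducible module. Let $(a|b)$ be its shifted highest weight, which does not depend on $k$. Comparing leading coefficients in $q$ shows that $T_{a,b}$ occurs in $\res^r\chi_L$. Any other term has, after a permutation, $b'\in b+K\Z^t$. Here $b'\neq b$, since otherwise $a'$ would lie in the orbit of $a$. Hence $\|b'\|>\|b\|$ for large $K$. The pair $(a|b)$ is not exceptional, so the mock depth is $d-t=r$.
\end{proof}

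\begin{proof}[Proof of Proposition \ref{key}]
\emph{Step 1: the most singular coefficients.}
Let $\Delta(z):=\prod_{\alpha<\alpha'\leq d}(z_\alpha-z_{\alpha'})$ and $\delta:=d(n-1)-\binom d2$. Write $\Phi=\Delta(z)(z_1\cdots z_d)^{-n}U(z)$, and let $U_0$ be the restriction of $U$ to $z_1=\dots=z_d=0$. For $l\in\Z_{\geq0}^d$, the function $\Phi_l$ is an integral over $|\eps_1|\ll\dots\ll|\eps_d|$, in which $z_1,\dots,z_d$ are the first $d$ entries of $\sum\eps_\alpha u_\alpha$. If $\Sigma l=\delta$, then $\eps^l\Delta(z)(z_1\cdots z_d)^{-n}$ is homogeneous of degree $-d$. So only the constant terms of the other factors contribute, and $\Phi_l=p_lU_0$ with a constant $p_l$.

Given $Y\in\C^d$, define $s=(s_1,\dots,s_d,0,\dots,0)$ by $s\cdot u_\alpha=Y_\alpha$. With $s_{d+1}=Y_{d+1}=0$, this means that
\begin{equation}\label{diff}
s_\alpha-s_{\alpha+1}=\frac{(N+\alpha)Y_\alpha-(N+\alpha+1)Y_{\alpha+1}}{N+\alpha}\qquad(1\leq\alpha\leq d).
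\end{equation}
The change of variables from $\eps$ to $(z_1,\dots,z_d)$ is unitriangular, and $Y\cdot\eps=s\cdot z$. Therefore, up to nonzero constant factors,
\begin{equation}\label{P}
P(Y):=\sum_{\Sigma l=\delta}p_l\frac{Y^l}{l!}\ \doteq\ \det\left(\oint e^{s_\alpha z}z^{\alpha'-1-n}dz\right)_{\alpha,\alpha'\leq d}\ \doteq\ \Delta(s)(s_1\cdots s_d)^{n-d}.
\end{equation}

If $d=k$, then $U_0$ is a nonzero function of $\tau$. If $d=n<k$, it is a nonzero function of $\tau$ times the function \eqref{Phi} for $(m,0,k-n)$, which has the same $K$. By the computation in Proposition \ref{span}(1), its theta coefficient at any vector with distinct entries modulo $K$ is a nonzero multiple of some $T_{a'}(0)$. In both cases, $\hh_\nu[U_0]\neq0$ for all such $\nu$.

\medskip\noindent\emph{Step 2: the iterated shadow.}
Let $\bar a$ and $\bar b$ arise from $a$ and $b$ by subtracting $\Sigma a/M$ from every entry. Let $\Pi\subset\R/\Z$ be the set of entries of $A_t^{-1}\mu_{>t}=(\mu_{>t}+\frac1M(\Sigma\mu_{>t})\one)/K$. Because $\mu$ matches $(a|b)$, the set $\Pi$ has $k-t$ elements, and $K\Pi$ is the complement of $\{\bar a_i\}$ in $(\bar a_1+\Z)/K\Z$. Moreover $\bar b_\alpha=\mu_\alpha+\frac1M\Sigma\mu_{>t}$, whence
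\begin{equation}\label{bbar}
\mu\cdot u_\alpha=(\bar b,0)\cdot u_\alpha\qquad(\alpha\leq t).
\end{equation}

Let $\mathcal O$ be the set of vectors $\nu=\pi\mu_{>t}+A_tj$ with $\pi\in S_{k-t}$ and $j\in\Z^{k-t}$, and put $\sg(\nu):=\sgn(\pi)\psi(j)$. These are the $\nu$ for which the entries of $A_t^{-1}\nu=\sum_{\alpha>t}\lambda_\alpha(\nu)u_\alpha$ represent $\Pi$. Choose $\nu^0\in\mathcal O$ with $\lambda^0_\alpha:=\lambda_\alpha(\nu^0)\neq0$ for $t<\alpha\leq d$. If $\Pi\neq-\Pi$, choose it so that also $-\lambda^0_{t+1}\notin\Pi$.

For signs $\varsigma=(\varsigma_{t+1},\dots,\varsigma_d)$, put
\[
W(\varsigma):=\sg(\nu)\,\hh_{\nu_{>d}}[U_0]
\]
if some $\nu\in\mathcal O$ has $\lambda_\alpha(\nu)=\varsigma_\alpha\lambda_\alpha^0$ for $t<\alpha\leq d$, and $W(\varsigma):=0$ otherwise. These conditions fix the first $d-t$ entries of $A_t^{-1}\nu$, and so fix the others up to order and integers. Hence $W$ is well defined, by Proposition \ref{complete}(1). By Step 1, $W(\one)\neq0$.

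Suppose that $F_\mu\in\cB^{d-t-1}$. Then $F_\mu$ is killed by successive application of the $d-t$ operators $\partial_{l_\alpha,B_\alpha(\lambda_\alpha^0)^2/2}$ of \eqref{partial}, for any $l_{t+1},\dots,l_d$. We compute their effect by \eqref{anomaly}. At each step, antisymmetry lets us move the chosen variable to the first place. The double sum over $\alpha$ and $j$ then becomes a sum over the possible values of the next entry of $A_t^{-1}\nu$. Up to a nonzero constant independent of $l_1,\dots,l_t$, the operators therefore take $\hh_{\mu_{>t}}[\Phi_{(l_1,\dots,l_t)}]$ to
\[
\sum_\varsigma\ \prod_{\alpha=t+1}^d\varsigma_\alpha^{l_\alpha+1}\ \sg(\nu)\,\hh_{\nu_{>d}}[\Phi_{(l_1,\dots,l_d)}],
\]
with $\nu$ attached to $\varsigma$ as above. This has weight $-\Sigma l-\frac d2$. So in the image of $F_\mu$, the terms with $\Sigma l=\delta$ sum to zero by themselves. Multiply by $\prod_{\alpha>t}(-2\pi iY_\alpha)^{l_\alpha}/l_\alpha!$ and sum over $l_{t+1},\dots,l_d$. We obtain
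\begin{equation}\label{relation}
\sum_\varsigma\varsigma_{t+1}\cdots\varsigma_d\,P(\mu\cdot u_1,\dots,\mu\cdot u_t,\varsigma_{t+1}Y_{t+1},\dots,\varsigma_dY_d)\,W(\varsigma)=0.
\end{equation}

\medskip\noindent\emph{Step 3: an alternating point.}
Set $Y_\alpha=(-1)^{\alpha-t-1}X/(N+\alpha)$ for $t<\alpha\leq d$. If $\varsigma_\alpha\neq\varsigma_{\alpha+1}$, then $s_\alpha=s_{\alpha+1}$ by \eqref{diff}, and the term vanishes by \eqref{P}. Only $\varsigma=\pm\one$ remain. If $p(X)$ is the value of $P$ for $\varsigma=\one$, then \eqref{relation} becomes
\begin{equation}\label{two}
p(X)W(\one)+(-1)^{d-t}p(-X)W(-\one)=0.
\end{equation}

We compute $p$. For $t<\alpha<\alpha'\leq d+1$, the number $(s_\alpha-s_{\alpha'})/X$ is an alternating sum of consecutive terms of the strictly decreasing sequence $\frac2{M+1},\dots,\frac2{N+d-1},\frac1{N+d}$. It is therefore nonzero. For $\alpha\leq t$ and $0\leq j\leq d-t$, equations \eqref{diff} and \eqref{bbar} give $s_\alpha-s_{t+1+j}=\bar b_\alpha-\beta_jX$, where
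\[
\beta_j=S_j+\frac{(-1)^j}{M+j}\quad(j<d-t),\qquad\beta_{d-t}=S_{d-t},\qquad S_j:=\sum_{i=0}^{j-1}\frac{(-1)^i}{(M+i)(M+i+1)}.
\]
For $j\geq1$ we have $0<S_j\leq\frac1{M(M+1)}$, and so $|\beta_j|<\beta_0=\frac1M$.

No $\beta_j$ vanishes. Indeed, $\beta_j=0$ would force $j<d-t$ and $M+j\geq M(M+1)$, where $M\geq2$ because $t\geq1$. By Bertrand's postulate, some odd prime would then divide exactly one denominator in $\beta_j=\frac1M-\frac2{M+1}+\dots\pm\frac2{M+j}$, which is impossible.

Since the $\bar b_\alpha$ are distinct, we conclude that $p$ has degree exactly $\delta-\binom t2$, and that it is a nonzero monomial times
\[
\prod_{\alpha\leq t}\Big((\bar b_\alpha-\beta_{d-t}X)^{n-d}\prod_{j<d-t}(\bar b_\alpha-\beta_jX)\Big).
\]

\medskip\noindent\emph{Step 4: signs.}
By \eqref{two}, $W(-\one)\neq0$ and $p$ is even or odd. The first fact gives $\Pi=-\Pi$, by our choice of $\nu^0$. By the second, the odd power sums of the reciprocals $\beta_j/\bar b_\alpha$ of the nonzero roots of $p$ vanish. Each such sum is a power sum of the $\beta_j$, with multiplicities, times a power sum of the $\bar b_\alpha^{-1}$. The first factor is nonzero for large exponents, because $\beta_0$ dominates. It follows that $\{\bar b_\alpha\}$ is stable under negation. In particular $0=\Sigma\bar b=\frac NM\Sigma a$, so $\bar a=a$ and $\bar b=b$.

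Let $\iota_0,\iota_1\in\{0,1\}$ record whether $0$ and $\frac12$ lie in $\Pi$, and write $k-t=2f+\iota_0+\iota_1$. Negation interchanges $f$ pairs of elements of $\Pi$, and it moves a representative of $\frac12$ by an odd integer. Hence
\[
\sg(-\nu)=(-1)^{f+\iota_1(k+n-1)}\sg(\nu).
\]
The parity of $U_0$ is given by \eqref{parity} with $\Sigma l=\delta$ and $s=d$, and that of $p$ is given by its degree. So the ratio of the two terms in \eqref{two} is $(-1)^\varpi$, where
\begin{equation}\label{sign}
\varpi=t+\binom t2+\binom k2+nk+f+\iota_1(k+n-1)\equiv t(n+1)+(n+t)\iota_0\pmod2.
\end{equation}
Here we used $\binom k2=\binom t2+\binom{k-t}2+t(k-t)$ and $\binom{k-t}2\equiv f+\iota_0\iota_1$. By \eqref{two}, $\varpi$ is odd.

If $t$ is odd, then some $b_j$ is zero. Since no $a_i$ is congruent to $b_j$ modulo $K$, we get $\iota_0=1$, and $\varpi$ is even. Thus $t$ is even, $n$ is odd and $\iota_0=1$. This last condition says that $a\in\Z^M$ and that no $a_i$ is divisible by $K$. Take the representative of the orbit with $a_1>\dots>a_M>a_1-K$. Since $\Pi=-\Pi$ and $\Sigma a=0$, the orbit contains $-a$, and uniqueness of this representative gives $a_i=-a_{M+1-i}$. As no entry is zero, $M$ is even, and so $m$ is odd. Hence $(a|b)$ is exceptional, which proves the first assertion.

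Conversely, let $t=0$ and let $a$ be exceptional. Then $\Pi=-\Pi$. The representative above has $0<|a_i|<K/2$, so $\iota_0=1$ and $\varpi$ is odd. Now \eqref{parity}, \eqref{sign} and Proposition \ref{complete}(1) give
\[
F_\mu=\hh_\mu[\Phi]=(-1)^{\binom k2+nk}\,\hh_{-\mu}[\Phi]=(-1)^\varpi F_\mu=-F_\mu.\qedhere
\]
\end{proof}

\end{document}
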